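\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mF}{\mathrm F}
\newcommand{\mJ}{\mathrm J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\title{An elementary proof of the finite-determinacy criterion\\ for quiver potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hua and Zhou that, in characteristic zero, the finitely determined quiver potentials are exactly those whose Jacobian algebra has a finite-dimensional trace space. Necessity follows from a count of parameters, using Jacobi's criterion for algebraic independence. Sufficiency rests on the stabilization of a descending chain of subspaces of bounded codimension. The proof needs neither algebraic groups nor the theory of pseudo-compact vector spaces.
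\end{abstract}

\section{Introduction}

This paper concerns the criterion for finite determinacy of quiver potentials found by Hua and Zhou \cite{HZ26}. A potential is a possibly infinite linear combination of cycles in a quiver, taken up to rotation. The criterion says exactly when its long terms can be altered at will by a formal change of arrows. Our aim is to prove it by elementary algebra.

Fix a field $\Bbbk$ of characteristic zero and a finite quiver $Q$. We denote the complete path algebra by $\mF=\Bbbk\langle\langle Q\rangle\rangle$, the ideal generated by the arrows by $\mm$, and the span of the vertex idempotents by $\ell$. The \emph{trace space} of an algebra $A$ is $\Tr(A)=A/[A,A]$, its quotient by the linear span of commutators; no closure is taken. Let $\pi:\mF\to\Tr(\mF)$ be the projection. A \emph{potential} is an element $\Phi\in\Tr(\mF)$. Its cyclic derivatives generate a two-sided ideal, whose $\mm$-adic closure is the \emph{Jacobian ideal} $\mJ(\Phi)$. The \emph{Jacobian algebra} is $\Lambda(\Phi)=\mF/\mJ(\Phi)$, and $\Phi$ is \emph{trace-finite} if $\dim\Tr(\Lambda(\Phi))<\infty$.

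The group $\Aut_\ell(\mF)$ of algebra automorphisms fixing $\ell$ pointwise acts on $\Tr(\mF)$, and its orbits are the \emph{right-equivalence} classes. We call $\Phi$ \emph{$N$-determined} if its orbit contains $\Phi+\pi(\mm^{N+1})$, and \emph{finitely determined} if this holds for some $N\geq0$.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:main}
For every potential $\Phi$, finite determinacy is equivalent to trace-finiteness.
\end{theorem}

For $\Phi\in\pi(\mm^2)$ this is \cite[Theorem~1.1]{HZ26}; that restriction on $\Phi$ plays no role below. Over $\mathbb C$, potentials with finite-dimensional Jacobian algebra were already known to be finitely determined \cite[Theorem~3.16]{HZ18}.

The commutative model for the theorem is the determinacy theory of Mather \cite{Ma68}. Its algebraic versions derive necessity in characteristic zero from tangent spaces of orbits in jet spaces; see \cite[Section~4]{GP16}. The proof in \cite{HZ26} takes this route too. It uses the automorphism group schemes of the jet algebras, Cartier's smoothness theorem, and the flatness of orbit morphisms. Both implications there also rely on closed-image or open mapping theorems for pseudo-compact spaces. The general results of Belitskii and Kerner \cite{BK12} and of Boix, Greuel and Kerner \cite{BGK18} do not directly replace these steps. They concern unipotent groups, which $\Aut_\ell(\mF)$ is not, and they pass from orbit closures to orbits by approximation theorems for commutative rings.

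Our proof is organized around the integers
\begin{equation}\label{eq:h}
 h_n(\Phi)=\dim\frac{\Tr(\mF)}{\pi(\mJ(\Phi))+\pi(\mm^n)}\qquad(n\geq0).
\end{equation}
For necessity, the point is that a bound on these integers suffices, so the tangent space of an orbit never has to be identified. If $\Phi$ is $N$-determined, substitution of arrows gives arbitrary values to the coefficients of the cyclic classes of lengths $N+1,\ldots,n-1$. Jacobi's criterion turns this into a lower bound for the rank of one matrix, and that bound gives $h_n(\Phi)\leq\dim\Tr(\mF/\mm^{N+1})$.

For sufficiency, we correct a perturbation one path length at a time, so no equation has to be solved exactly and no image of a tangent map has to be proved closed. When the $h_n(\Phi)$ are bounded, a descending chain of subspaces stabilizes, and this supplies correcting derivations that tend to zero. Adding such derivations proves trace-finiteness. Composing their exponentials proves finite determinacy.

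The individual tools are not new. Counting parameters by Jacobi's criterion is classical in the theory of canonical forms \cite{ER93}, and the stabilization argument is of the kind used for Chevalley's lemma \cite{Ch43}. Correction by exponentials is the method of \cite{BK12,BGK18} and \cite[Lemma~4.6]{HZ26}. What we add is the reduction of both implications to the boundedness of \eqref{eq:h}, which makes the theory in \cite[Sections~2.2 and~2.3]{HZ26} unnecessary for Theorem~\ref{thm:main}. None of the cited results is used as an input.

The plan of the paper is the following. Section~\ref{sec:prelim} recalls the basic formulas for potentials and proves Jacobi's criterion in the form we need. Section~\ref{sec:trace} characterizes trace-finiteness in terms of \eqref{eq:h}. Section~\ref{sec:fd} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

We first fix notation and describe how derivations act on potentials. We then prove the one fact about polynomial maps that will be used.

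\subsection{Potentials and derivations}

We write $e_i$ for the vertex idempotents, with $a=e_{t(a)}ae_{s(a)}$ for each arrow $a$, and $|u|$ for the length of a path $u$. As $Q$ is finite, $\mm^n$ is the space of formal sums of paths of length at least $n$, and it has finite codimension. The elements of $1+\mm$ are invertible and $\mF/\mm$ is semisimple, so $\mm$ is the Jacobson radical. Every automorphism of $\mF$ therefore preserves each $\mm^n$. Put
\[
 V=\Tr(\mF),\qquad V_n=\pi(\mm^n).
\]

\begin{lemma}\label{lem:separated}
We have $\bigcap_{n\geq0}V_n=0$.
\end{lemma}
\begin{proof}
Suppose that $f\in[\mF,\mF]+\mm^n$ for all $n$. The length-$n$ component $f_n$ of $f$ is then a linear combination of commutators $[u,w]$ of paths with $|u|+|w|=n$. As in \cite[Corollary~2.12]{HZ26}, we use the identity $[uv,w]=[u,vw]+[v,wu]$. Applied repeatedly, it gives $f_n=\sum_z[z,w_{z,n}]$, where $z$ runs over the finite set of vertex idempotents and arrows, and $w_{z,n}$ is a combination of paths of length $n-|z|$. Hence $f=\sum_z[z,\sum_nw_{z,n}]\in[\mF,\mF]$.
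\end{proof}

The cyclic derivative $\partial_a$ sends a path $u$ to $\sum_{u=vaw}wv$ and is extended termwise to $\mF$. It kills commutators, so it defines a map $V\to e_{s(a)}\mF e_{t(a)}$.

Any choice of elements $\delta(a)\in e_{t(a)}\mF e_{s(a)}$, one for each arrow, extends uniquely to a continuous derivation $\delta$ of $\mF$ vanishing on $\ell$. For $r\geq0$, let $D^r$ be the space of such derivations with all $\delta(a)\in\mm^r$. Then $\dim D^0/D^r<\infty$, and
\begin{equation}\label{eq:raise}
 \delta(\mm^j)\subseteq\mm^{j+r-1}\qquad(\delta\in D^r,\ r\geq1,\ j\geq0).
\end{equation}
Derivations preserve $[\mF,\mF]$ and so act on $V$. Applying the Leibniz rule to each cycle and rotating gives
\begin{equation}\label{eq:action}
 \delta\Phi=\sum_a\pi\bigl(\delta(a)\,\partial_a\Phi\bigr).
\end{equation}
Conversely, for $f,g\in\mF$ the element $\pi(f\,\partial_a\Phi\,g)=\pi(e_{t(a)}gfe_{s(a)}\,\partial_a\Phi)$ has the form \eqref{eq:action}. So $D^0\Phi$ is the image under $\pi$ of the ideal $I$ generated by the $\partial_a\Phi$. Since $I\subseteq\mJ(\Phi)\subseteq I+\mm^n$, we obtain
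\begin{equation}\label{eq:jets}
 D^0\Phi+V_n=\pi(\mJ(\Phi))+V_n\qquad(n\geq0).
\end{equation}
Finally, commutators in $\Lambda(\Phi)$ lift to commutators in $\mF$, so
\begin{equation}\label{eq:trace}
 \Tr(\Lambda(\Phi))=V/\pi(\mJ(\Phi)).
\end{equation}

\subsection{Polynomial maps}

The next lemma is one half of Jacobi's criterion, with its usual proof; compare \cite[Section~3.10]{Hu90}. We write $d_xg$ for the differential of a polynomial map $g$ at a point $x$.

\begin{lemma}\label{lem:jacobi}
Let $g:X\to Y$ be a surjective polynomial map between finite-dimensional $\Bbbk$-vector spaces, and let $\Delta$ be a nonzero polynomial function on $X$. Then there is an $x\in X$ such that $\Delta(x)\neq0$ and $d_xg$ is surjective.
\end{lemma}
\begin{proof}
In coordinates, $g=(g_1,\ldots,g_p)$ with $g_j\in\Bbbk[x_1,\ldots,x_q]$. A polynomial relation among the $g_j$ vanishes on all of $\Bbbk^p$, so it is zero because $\Bbbk$ is infinite. We may therefore adjoin some of the variables to obtain a transcendence basis $g_1,\ldots,g_q$ of $K=\Bbbk(x_1,\ldots,x_q)$.

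Clearing denominators in the minimal polynomial of $x_i$ over $\Bbbk(g_1,\ldots,g_q)$ gives a polynomial $P_i\in\Bbbk[y_0,\ldots,y_q]$ with
\[
 P_i(x_i,g_1,\ldots,g_q)=0,\qquad
 \frac{\partial P_i}{\partial y_0}(x_i,g_1,\ldots,g_q)\neq0.
\]
The second condition holds by minimality, as the characteristic is zero. Taking the gradient of the first shows that $\nabla x_i$, the $i$th standard basis vector of $K^q$, lies in the $K$-span of $\nabla g_1,\ldots,\nabla g_q$. These $q$ vectors thus form a basis of $K^q$. In particular, the Jacobian matrix of $(g_1,\ldots,g_p)$ has a nonzero $p\times p$ minor $M$. Any $x\in\Bbbk^q$ with $M(x)\Delta(x)\neq0$ will do.
\end{proof}

\section{Finite-dimensional trace spaces}\label{sec:trace}

In this section we give two reformulations of trace-finiteness. The first will be deduced from finite determinacy, and the second will imply it.

\begin{prop}\label{prop:trace}
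For a potential $\Phi$, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $\Phi$ is trace-finite.
\item[\textup{(2)}] The sequence $h_n(\Phi)$ is bounded.
\item[\textup{(3)}] There are an $N\geq1$ and integers $r_n\geq2$, for $n>N$, such that $r_n\to\infty$ and
\begin{equation}\label{eq:step}
 V_n\subseteq D^{r_n}\Phi+V_{n+1}\qquad(n>N).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
\emph{(1)$\Rightarrow$(2).}
By \eqref{eq:trace}, $h_n(\Phi)\leq\dim\Tr(\Lambda(\Phi))$.

\emph{(2)$\Rightarrow$(3).}
Fix $r\geq2$. The subspaces $D^r\Phi+V_n$ decrease with $n$. By \eqref{eq:jets}, their codimensions in $V$ are at most $h_n(\Phi)+\dim D^0/D^r$, and so are bounded. The chain is therefore eventually constant, which gives
\begin{equation}\label{eq:fixed-r}
 V_n\subseteq D^r\Phi+V_{n+1}
\end{equation}
for all large $n$. Choose $N\geq1$ so that \eqref{eq:fixed-r} holds for $r=2$ and all $n>N$. For $n>N$, let $r_n$ be the largest $r\in\{2,\ldots,n\}$ satisfying \eqref{eq:fixed-r}. For every fixed $r$ we have $r_n\geq r$ once $n$ is large, so $r_n\to\infty$.

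\emph{(3)$\Rightarrow$(1).}
Let $\Theta\in V_{N+1}$. Using \eqref{eq:step}, choose $\delta_n\in D^{r_n}$ successively so that
\[
 \Theta-(\delta_{N+1}+\cdots+\delta_n)\Phi\in V_{n+1}\qquad(n>N).
\]
Since $r_n\to\infty$, the series $u_a=\sum_n\delta_n(a)$ converges for each arrow $a$. By \eqref{eq:action}, the element $\Theta-\sum_a\pi(u_a\partial_a\Phi)$ lies in every $V_n$, so it vanishes by Lemma~\ref{lem:separated}. Thus $V_{N+1}\subseteq\pi(\mJ(\Phi))$, and (1) follows from \eqref{eq:trace}.
\end{proof}

\section{Finite determinacy}\label{sec:fd}

We now place finite determinacy between conditions (3) and (2) of Proposition~\ref{prop:trace}. Necessity comes first; it is a count of parameters in a single jet space.

\begin{prop}\label{prop:necessary}
If $\Phi$ is $N$-determined, then $h_n(\Phi)\leq\dim V/V_{N+1}$ for all $n$.
\end{prop}
\begin{proof}
As $h_n(\Phi)$ is nondecreasing, we may assume $n\geq N+2$. We work in $A=\mF/\mm^n$ and $\Tr(A)=V/V_n$, keeping the symbols $\pi$, $\Phi$ and $\partial_a\Phi$. Let $E$ and $T$ be the images of $V_{N+1}$ and $\pi(\mJ(\Phi))$ in $\Tr(A)$. Their codimensions are $\dim V/V_{N+1}$ and $h_n(\Phi)$, so the claim is that $\dim E\leq\dim T$.

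Put $X=\bigoplus_a e_{t(a)}(\mm/\mm^n)e_{s(a)}$. For $x=(x_a)\in X$, let $\alpha_x$ be the algebra endomorphism of $A$ that fixes $\ell$ and sends each arrow $a$ to $x_a$. The maps
\[
 \mu:X\to\Tr(A),\quad x\mapsto\alpha_x(\Phi),
 \qquad\qquad
 \Delta:X\to\Bbbk,\quad x\mapsto\det\alpha_x
\]
are polynomial, and $\Delta\neq0$ because the identity is one of the $\alpha_x$.

Every element of $\Aut_\ell(\mF)$ induces some $\alpha_x$, so $N$-determinacy gives $\Phi+E\subseteq\mu(X)$. If $\rho$ is any linear projection of $\Tr(A)$ onto $E$, then $\rho\mu:X\to E$ is therefore surjective. By Lemma~\ref{lem:jacobi}, there is an $x\in X$ such that $\alpha_x$ is invertible and $\rho\circ d_x\mu$ is surjective. In particular, $\dim E\leq\operatorname{rank}d_x\mu$.

For a cycle $a_1\cdots a_k$, the derivative of $x\mapsto\pi(x_{a_1}\cdots x_{a_k})$ in the direction $y\in X$ is
\[
 \sum_{i=1}^k\pi\bigl(y_{a_i}\,x_{a_{i+1}}\cdots x_{a_k}\,x_{a_1}\cdots x_{a_{i-1}}\bigr),
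\]
which is zero if $k\geq n$. Summing over the terms of $\Phi$, we find
\[
 d_x\mu(y)=\sum_a\pi\bigl(y_a\,\alpha_x(\partial_a\Phi)\bigr)
 =\alpha_x\Bigl(\sum_a\pi\bigl(\alpha_x^{-1}(y_a)\,\partial_a\Phi\bigr)\Bigr)\in\alpha_x(T).
\]
Hence $\dim E\leq\operatorname{rank}d_x\mu\leq\dim T$.
\end{proof}

For sufficiency, we repeat the last step in the proof of Proposition~\ref{prop:trace}, with a product of exponentials in place of a sum.

\begin{prop}\label{prop:sufficient}
If condition \textup{(3)} of Proposition~\ref{prop:trace} holds for $\Phi$ and $N$, then $\Phi$ is $N$-determined.
\end{prop}
\begin{proof}
Let $\delta\in D^r$ with $r\geq2$. By \eqref{eq:raise}, the series $e^\delta=\sum_k\delta^k/k!$ is a finite sum modulo each power of $\mm$, and
\begin{equation}\label{eq:depth}
 (e^\delta-\id)(\mm^j)\subseteq\mm^{j+r-1}\qquad(j\geq0).
\end{equation}
The Leibniz rule shows that $e^\delta\in\Aut_\ell(\mF)$, with inverse $e^{-\delta}$. Since $\delta(V_j)\subseteq V_{j+1}$ for all $j$,
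\begin{equation}\label{eq:linear}
 \delta\Phi\in V_n\quad\Longrightarrow\quad e^\delta\Phi\equiv\Phi+\delta\Phi\pmod{V_{n+1}}.
\end{equation}

Given $\Psi\in\Phi+V_{N+1}$, we construct $\beta_n\in\Aut_\ell(\mF)$, for $n\geq N$, with $\beta_n\Psi-\Phi\in V_{n+1}$. Take $\beta_N=\id$. Once $\beta_{n-1}$ is defined, \eqref{eq:step} provides $\delta_n\in D^{r_n}$ such that
\[
 \beta_{n-1}\Psi\equiv\Phi+\delta_n\Phi\pmod{V_{n+1}}.
\]
This forces $\delta_n\Phi\in V_n$, so the right side is congruent to $e^{\delta_n}\Phi$ by \eqref{eq:linear}. Thus $\beta_n=e^{-\delta_n}\beta_{n-1}$ has the required property.

By \eqref{eq:depth}, $\beta_n-\beta_{n-1}$ maps $\mF$ into $\mm^{r_n-1}$. As $r_n\to\infty$, the $\beta_n$ converge to an algebra endomorphism $\beta$ of $\mF$ fixing $\ell$. Again by \eqref{eq:depth}, each $\beta_n$ induces the identity on every $\mm^j/\mm^{j+1}$. So does $\beta$, which is therefore invertible, with inverse $\sum_k(\id-\beta)^k$. Finally, $\beta\Psi-\Phi$ lies in every $V_n$, so $\beta\Psi=\Phi$ by Lemma~\ref{lem:separated}.
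\end{proof}

\begin{theorem}\label{thm:criterion}
For every potential $\Phi$, finite determinacy is equivalent to trace-finiteness.
\end{theorem}
\begin{proof}
If $\Phi$ is finitely determined, then Proposition~\ref{prop:necessary} gives condition (2) of Proposition~\ref{prop:trace}, so $\Phi$ is trace-finite. If $\Phi$ is trace-finite, then condition (3) holds, so $\Phi$ is finitely determined by Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{remark}
The proof gives the same determinacy order as \cite[Proposition~4.4]{HZ26}. Indeed, suppose that $V_{N+1}\subseteq\pi(\mm^2\mJ(\Phi))$ with $N\geq1$. Then $\Phi$ is trace-finite, and the rotation used for \eqref{eq:jets} shows that \eqref{eq:fixed-r} holds for $r=2$ and all $n>N$. Hence $\Phi$ is $N$-determined. In the other direction, \cite[Proposition~4.2]{HZ26} derives from $N$-determinacy the inclusion $V_{N+1}\subseteq\pi(\mm\mJ(\Phi))$. This is finer than Proposition~\ref{prop:necessary}, but the theorem does not require it and we do not reprove it.
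\end{remark}

\end{document}
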